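\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FO}{\textsf{FO}}
\newcommand{\MSOT}{\textsf{MSO}$_2$}
\newcommand{\FOD}{\FO-\textsc{Discovery}}
\newcommand{\MSOTD}{\MSOT-\textsc{Discovery}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\XP}{\textsf{XP}}
\newcommand{\WO}{\textsf{W}[1]}
\newcommand{\LC}{\textsc{Planar List Circulation}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}

\title{A Dichotomy for Solution Discovery:\\ All Minor-Monotone Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

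\begin{document}
\maketitle

\begin{abstract}
\noindent In solution discovery, tokens on a graph must be slid, within a budget, to a configuration that satisfies a given formula. We classify every minor-monotone graph parameter for this problem. If the parameter grows on an explicit family of grid-like obstructions, then \MSOTD\ is fixed-parameter tractable. Otherwise, the problem is \WO-hard already for one fixed first-order (\FO) formula. On the algorithmic side, we solve \MSOTD\ in time $f(k,\ell,|\phi|)\cdot n^{g(k)}$ on graphs that exclude the obstructions of order $k$ and length $\ell$ as minors. The exponent is independent of $\ell$, although the treewidth of these graphs is not. On the hardness side, we show in particular that \FOD\ is \WO-hard parameterized by max leaf number and by bandwidth. This settles both conjectures of Bousquet, Mouawad, Maaz, Nishimura, and Siebertz: the one on bandwidth holds, and the one on max leaf number fails, provided that $\FPT\neq\WO$.
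\end{abstract}

\section{Introduction}

Robots in a depot and vehicles in a shared fleet drift out of their intended arrangement, and repairing the arrangement costs movement. Often any valid arrangement will do, and the task is to reach one cheaply. Fellows et al.~\cite{Fellows} formalized this task as \emph{solution discovery}. We are given a graph $G$, a set $S$ of vertices that carry tokens, and a budget $b$. A step slides one token along an edge. The question is whether at most $b$ steps lead to a set $T$ with a prescribed property. Nothing is required of the intermediate configurations.

When the property is given by a formula $\phi$ of a logic $\mathcal L$, the problem is called $\mathcal L$-\textsc{Discovery}. If $b$ is a parameter, the slides can be written into the formula and the problem reduces to model checking. Without $b$, an algorithm must keep track of large numbers of tokens, which the formula cannot count. This paper determines which structural restrictions make that possible.

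\subsection{Meta-theorems that do not involve the budget}

Bousquet, Mouawad, Maaz, Nishimura, and Siebertz~\cite{BMMNS} began the search for such restrictions. They placed \MSOTD\ in \XP\ for treewidth and \textsf{MSO}$_1$-\textsc{Discovery} in \FPT\ for neighborhood diversity. They proved \FOD\ \WO-hard for twin cover and for modulators to stars and to paths, and \textsf{MSO}$_1$-\textsc{Discovery} \WO-hard for bandwidth. They conjectured that \FOD\ is also intractable for bandwidth, and that an \FPT\ algorithm exists for max leaf number.

These results treat one parameter at a time. We ask for the boundary itself: for which parameters is there a meta-theorem whose exponent does not grow with the parameter? We answer this for all parameters that do not increase when taking minors.

\section{Main results}\label{sec:main}

The boundary is described by three families of gadgets, each a graph with distinguished \emph{terminals}. Fix a \emph{length} $\ell\ge2$. A \emph{tail} is a path with $\ell$ edges rooted at an end, or a star with $\ell$ leaves rooted at its center.
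\begin{itemize}
\item A \emph{store} has one terminal. It is a path with $\ell$ edges starting at the terminal, or a complete $\ell$-ary tree of depth two rooted at the terminal.
\item A \emph{copier} has three terminals and $\ell$ disjoint three-vertex paths. Each terminal has a position in $\{1,2,3\}$ and is adjacent to the vertex at that position on every path. The three positions are not all equal.
\item A \emph{link} has two terminals. It is a path with $\ell$ edges between them; or a \emph{bundle}, which consists of $\ell$ copies of a tail whose roots are adjacent to both terminals; or a copier with a store attached at its third terminal.
\end{itemize}
Informally, a store can release a number of tokens chosen from an arbitrary list. A copier can release the same number at all three terminals. A link can release a listed number at both of its terminals.

\begin{definition}
An \emph{obstruction of order $k\ge2$ and length $\ell$} arises from the $k\times k$ grid in one of two ways.
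\begin{itemize}
\item In a \emph{link grid}, every edge is replaced by a link.
\item In a \emph{copier grid}, a copier is added on $(i,j),(i+1,j),(i,j+1)$ for all $i,j<k$, and a store is added at every vertex of the first row.
\end{itemize}
All gadgets have length $\ell$. They need not be alike, and their terminals may be attached in any order. A graph is \emph{$(k,\ell)$-free} if it has no obstruction of order $k$ and length $\ell$ as a minor.
\end{definition}

For a graph parameter $\p$, let $\p_k(\ell)$ be its minimum over the obstructions of order $k$ and length $\ell$. Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
Let $\p$ be a minor-monotone graph parameter.
\begin{enumerate}
\item If $\p_k(\ell)\to\infty$ as $\ell\to\infty$ for some $k$, then \MSOTD\ is in \FPT\ when parameterized by $\p+|\phi|$.
\item Otherwise, \FOD\ is \WO-hard when parameterized by $\p$, even for one fixed formula.
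\end{enumerate}
\end{theorem}

As $\p$ is arbitrary, we do not insist that the parameter dependence in this statement be computable. It is computable for all concrete parameters named below. The first part rests on the following algorithm.

\begin{theorem}\label{thm:alg}
There are computable functions $f$ and $g$ such that \MSOTD\ can be solved in time $f(k,\ell,|\phi|)\cdot n^{g(k)}$ on $(k,\ell)$-free graphs.
\end{theorem}

For fixed $k$, the treewidth of $(k,\ell)$-free graphs grows with $\ell$, so the algorithm of~\cite{BMMNS} does not give this bound. In Section~\ref{sec:structure} we split the graph into a bounded core, small components, and large parts with $O(k^2)$ neighbors each. In Section~\ref{sec:alg} we describe the token movement by linear equations. In a suitable optimal solution, the variables with large values have linearly independent columns. A dimension count then shows that the large parts interact along a structure of small width, or else an obstruction is present.

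The simplest case of the second part already settles both conjectures of~\cite{BMMNS}. We prove it in Section~\ref{sec:maxleaf}, and the remaining cases in Section~\ref{sec:hard}.

\begin{theorem}\label{thm:maxleaf}
For one fixed formula, \FOD\ is \WO-hard on planar graphs when parameterized by max leaf number plus bandwidth.
\end{theorem}

The criterion is easy to apply. Every obstruction contains a path with $\ell$ edges or $\ell$ disjoint stars with $\ell$ leaves, and it has a block with at least $\ell$ vertices. Hence \MSOTD\ is in \FPT\ for vertex integrity and for the size of the largest block. Link grids made of paths show hardness for feedback edge number and for modulator to paths. Link grids made of bundles of stars show hardness for treedepth and for modulator to stars.

The same obstructions govern the exponent on each minor-closed class $\mathcal G$. Let $\omega(\mathcal G)$ be the supremum of all $k$ such that $\mathcal G$ contains obstructions of order $k$ and every length, or $1$ if there is no such $k$.

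\begin{corollary}\label{cor:class}
If $\omega(\mathcal G)$ is finite, then \MSOTD\ can be solved on $\mathcal G$ in time $f_{\mathcal G}(|\phi|)\cdot n^{g(\omega(\mathcal G)+1)}$. Conversely, assume the Exponential Time Hypothesis (ETH). For every $c$ there is $k$ such that \FOD, for one fixed formula, has no $O(n^c)$ algorithm on any minor-closed $\mathcal G$ with $\omega(\mathcal G)\ge k$.
\end{corollary}

Dense parameters such as neighborhood diversity and twin cover are not minor-monotone. We leave their classification open.

\section{Other Background and Related Work}

Solution discovery is close to the movement problems of Demaine et al.~\cite{Demaine}. For individual problems, Grobler et al.~\cite{Grobler} proved hardness for pathwidth, and Saito et al.~\cite{Saito} gave \XP\ algorithms for cliquewidth. Gerhard et al.~\cite{Gerhard} proved that \textsc{Vertex Cover Discovery} is \WO-hard for cutwidth. They also gave first-order meta-theorems in which the number of tokens is a parameter; see~\cite{LiuMeng} for further work in that setting. Here the number of tokens is unrestricted.

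Describing parameters by parametric families of obstructions is a classical method, surveyed in~\cite{PPT}. Bougeret, Jansen, and Sau~\cite{BJS} proved a dichotomy of a similar scope for the kernelization of \textsc{Vertex Cover}.

Several ingredients of our proofs have precedents. Counting small components by type in an integer program is the usual technique for vertex integrity, used for \textsf{MSO} with cardinality constraints by Gima and Otachi~\cite{GimaOtachi}. Lemma~\ref{lem:thin} is close in spirit and method to the work of Geelen and Joeris~\cite{GJ} and Rambaud~\cite{Rambaud} on long grids. The problem we reduce from is a variant of \textsc{Planar Arc Supply}~\cite{BLP}, which is also used in~\cite{BMMNS}. The prices in Section~\ref{sec:hard} are the dual variables of minimum-cost flow.

\section{Preliminaries}

\subsection{Colored graphs and minors}

We write $[n]=\{1,\dots,n\}$. For a vertex set $C$, the set $N(C)$ consists of its neighbors outside $C$, and $N[C]=C\cup N(C)$. As in~\cite{BMMNS}, vertices carry colors that formulas may mention. Parameters and minors refer to the uncolored graph. We say that $C$ \emph{contains} a gadget on terminals $Y\subseteq N(C)$ if the gadget has a minor model in $G[C\cup Y]$ in which each terminal lies in its own branch set.

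A \emph{wall} is a subdivision of a rectangular piece of the hexagonal grid, and its \emph{branch paths} are the subdivided edges. It consists of horizontal and vertical paths, and contracts to a grid with these as rows and columns. A large wall is a subdivision of a $3$-connected graph. This property is preserved when we add a path from an inner vertex of a branch path to a vertex outside that branch path.

\subsection{Logic}

Formulas have one free vertex-set variable. \FO\ quantifies over vertices, and \MSOT\ also over sets of vertices and of edges. Fix a quantifier rank. The \emph{type} of a colored graph with a vertex set and a tuple of boundary vertices is the set of \MSOT-formulas of this rank that it satisfies. We use three standard facts~\cite{CE}. There are finitely many types for each boundary size. The type of a graph glued from parts along their boundaries is computable from the types of the parts. If many copies of one part are glued to the same boundary, their number matters only up to a computable threshold.

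\subsection{Solution discovery}

An instance consists of a colored graph $G$, a set $S\subseteq V(G)$, a budget $b$, and a formula $\phi$. It is positive if at most $b$ slides turn $S$ into a set $T$ with $G\models\phi(T)$.

The least number of slides from $S$ to $T$ is the weight of a minimum matching between them under graph distance~\cite{CDP}. Equivalently, it is the least \emph{cost} $\sum_e|F(e)|$ of an integer flow $F$ with net inflow $1_T(v)-1_S(v)$ at each vertex $v$. We work with flows throughout. If the least cost is finite, it is at most $n^2$.

\subsection{Parameterized complexity and structural graph parameters}

See~\cite{Cygan} for parameterized complexity, tree decompositions, and the sunflower lemma. The \emph{max leaf number} of a connected graph is the largest number of leaves in a spanning tree. The \emph{bandwidth} is the minimum, over vertex orderings, of the largest difference in position between adjacent vertices. The \emph{vertex integrity} is the minimum, over vertex sets $X$, of $|X|$ plus the size of a largest component of $G-X$.

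Excluding a planar minor bounds the treewidth~\cite{GM5}. A family of subtrees of a tree with no $m$ disjoint members can be hit by fewer than $m$ nodes. Consequently, at treewidth $t$, a family of connected sets with no $m$ disjoint members can be hit by $m(t+1)$ vertices. We also need two further results.

\begin{theorem}[\cite{Thomas}]\label{thm:thomas}
Every graph has a tree decomposition $(\mathcal T,(V_p)_p)$ of minimum width with the following property. If all bags on the path of $\mathcal T$ from $p$ to $p'$ have size at least $w$, then there are $w$ disjoint paths from $V_p$ to $V_{p'}$.
\end{theorem}

For $\mathcal B\subseteq V(J)$, a \emph{tree decomposition of $(J,\mathcal B)$} is a tree decomposition of $J[Y]$, for some $Y\supseteq\mathcal B$, in which the neighborhood of each component of $J-Y$ lies in a bag. Its minimum width is $tw(J,\mathcal B)$.

\begin{theorem}[\cite{HLMR}, based on~\cite{MSW}]\label{thm:rooted}
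For every plane graph $H$ there is a computable number $w$ with the following property. If $tw(J,\mathcal B)>w$, then $J$ has a minor model of $H$ in which the branch set of every vertex on the outer face meets $\mathcal B$.
\end{theorem}

Finally, we record a routine drawing lemma. A \emph{pattern} is a plane graph with an independent set of \emph{sites}, each of degree at most three, and a set of \emph{roots}, which are non-sites on the outer face. A \emph{layout} for it is a rectangular grid with one rectangle per site; these rectangles are disjoint and lie in the interior of the grid. Each edge at a site has a \emph{port} on the top side of its rectangle, and the ports from left to right follow the clockwise cyclic order of the edges. The top side of the grid has one port per root. The layout is \emph{$d$-spaced} if any two $x$-coordinates of ports and vertical sides are equal or differ by at least $d$, and the same holds for the $y$-coordinates of horizontal sides.

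\begin{lemma}\label{lem:draw}
For every pattern and every $h$ there is $d$ such that every $d$-spaced layout contains, outside its rectangles, a minor model of the pattern minus its sites with these properties. The vertex directly above a port of a site lies in the branch set of the corresponding neighbor. The branch sets of the roots contain the ports on the top side, one each. Every branch set meets at least $h$ columns.
\end{lemma}

\begin{proof}
Replace the sites by small discs and join the roots to a surrounding curve. An orientation-preserving homeomorphism maps the discs to the rectangles, the curve to the border of the grid, and the attachment points to the ports. Draw the other vertices as small rectangles and approximate the edges by axis-parallel polygonal lines. Such a drawing can be transferred between layouts that have the same assignment of ports and the same relative order of coordinates. So finitely many drawings suffice. If $d$ exceeds $h+1$ times the number of coordinates in each of them, they fit into the integer grid with the required properties.
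\end{proof}

\section{The Structure of Graphs without Obstructions}\label{sec:structure}

In this section and the next, $G$ is $(k,\ell)$-free. A quantity is \emph{constant} if it depends only on $k$. It is \emph{bounded} if it is at most a computable function of $k$, $\ell$, and, where present, $|X_0|$ and $|\phi|$. The grid with every edge replaced by a path is planar, so $G$ has bounded treewidth $t$.

Put $s=\ell^\ell+\ell$ and $a=16k^2$. A connected set is \emph{big} if it has more than $s$ vertices, and \emph{small} otherwise. For $X\subseteq V(G)$, a \emph{box} is the union of all big components of $G-X$ that share one neighborhood.

\begin{definition}
A set $X$ is a \emph{core} if every box has at most $a$ neighbors, contains a store on each of its neighbors, and contains a link on each pair of its neighbors.
\end{definition}

The goal of this section is to show that cores of bounded size exist.

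\begin{lemma}\label{lem:many}
If $2\ell$ disjoint big sets all have $u$ as a neighbor, their union contains a store on $u$. If they all have $u$ and $v$ as neighbors, it contains a link on $u,v$.
\end{lemma}

\begin{proof}
A connected graph with at least $\ell^\ell$ vertices has a tail as a minor rooted at any prescribed vertex, since a spanning tree has depth at least $\ell$ or a vertex with $\ell$ children. For the store, root each set at a neighbor of $u$. One path or $\ell$ stars then suffice.

For the link, take a $u$--$v$ path through each set. If one of them has at least $\ell$ edges, we are done. Otherwise contract the interior of each path and find a tail rooted at the resulting vertex. Some $\ell$ of these tails are alike and form a bundle.
\end{proof}

\begin{lemma}\label{lem:thin}
Every set $X_0$ lies in a set $X$ of bounded size such that each big component of $G-X$ has at most $a$ neighbors.
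\end{lemma}

\begin{proof}
Take the decomposition of Theorem~\ref{thm:thomas}. By duplicating bags, assume that $\mathcal T$ has maximum degree three. Call $W\subseteq V(G)$ \emph{tame} if there is a set $Z\supseteq X_0$ with $|Z|\le|X_0|+2t+2$ such that every big component of $G-Z$ meeting $W$ has at most $a$ neighbors. A subtree of $\mathcal T$ is \emph{wild} if the union of its bags is not tame.

\begin{claim}\label{cl:wild}
The number of pairwise disjoint wild subtrees is bounded.
\end{claim}

Suppose there are many. Each selection below leaves a number of objects that tends to infinity with the initial number.

Root $\mathcal T$ at a leaf and mark the top node of each subtree. Descend from the root, always to the child whose subtree has more marks. The resulting path $P$ has many marked nodes, or many nodes with a mark in their side branch. In either case, many of the wild subtrees project to pairwise disjoint intervals of $P$.

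Next we find nodes $p_0,\dots,p_L$ along $P$, with $L$ large, whose bags have a common size $w$. We require that no bag between them is smaller, and that an interval lies strictly between any two consecutive ones. To this end, cut $P$ into $2L+1$ parts with many intervals each. If every part has a bag of the minimum size occurring on $P$, pick one in every other part. Otherwise repeat inside a part that has none. The minimum then grows, so we repeat at most $t+1$ times.

There are $w$ disjoint paths $R_1,\dots,R_w$ from $V_{p_0}$ to $V_{p_L}$, and each meets each $V_{p_i}$ exactly once. Let $R_j^i$ be the subpath of $R_j$ from $V_{p_{i-1}}$ to $V_{p_i}$. Let $I_i$ be the set of vertices outside these two bags that occur in a bag projecting strictly between $p_{i-1}$ and $p_i$. The sets $I_i$ are disjoint, so we may discard those meeting $X_0$. Wildness, applied to $Z=X_0\cup V_{p_{i-1}}\cup V_{p_i}$, gives a big set $D_i\subseteq I_i$ with more than $a$ neighbors in the two bags.

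Put $r=4k^2$. Each $D_i$ has neighbors on at least $2r$ of the paths, and we keep many indices $i$ for which these are the same $2r$ paths. For fixed $j$, the subpaths $R_j^i$ are edge-disjoint and occur in order. So we may also assume, for each of the $2r$ paths, that the kept subpaths all equal one single vertex or are pairwise disjoint.

If $r$ paths are of the first sort, then many disjoint big sets have $k^2$ common neighbors. Lemma~\ref{lem:many} gives a link grid of order $k$, a contradiction.

So $r$ paths are of the second sort. For each kept $i$, the set $D_i$ connects their subpaths. Hence there is a tree $\Theta$ on these $r$ paths such that, for each edge $jj'$ of $\Theta$, some path in $N[D_i]$ joins $R_j^i$ to $R_{j'}^i$ and is internally disjoint from all $r$ paths. Keep many indices with the same $\Theta$. Use one joining path per index, running cyclically through the edges of $\Theta$. This gives, as a minor, the Cartesian product of $\Theta$ with a long path.

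The tree $\Theta$ has a path on $2k$ vertices or has $2k$ leaves. In both cases we obtain a long grid with $2k$ rows; in the second, each copy of the inner part of $\Theta$ supplies one vertical edge. This grid has a link grid made of paths as a minor. Indeed, take as branch sets subpaths with $\ell$ edges of the odd rows, aligned vertically and $\ell$ edges apart. Join the left end of each to the right end of the one below it, through the even row in between. This contradiction proves Claim~\ref{cl:wild}.

\medskip
By the claim, a bounded set of nodes hits all wild subtrees. Deleting it leaves boundedly many subtrees, and a single bag is tame. Thus $V(G)$ is a union of boundedly many tame sets. Let $Z^*$ be the union of the corresponding sets $Z$.

Call $A\subseteq V(G)\setminus X_0$ \emph{thin} if $N(A)\subseteq Z^*$ and $|N(A)|\le a$. The big components of $G-Z^*$ are covered by thin sets. Choose such a cover $\mathcal A$ of minimum total size. For any sets $A,B$ we have $N(A\setminus N[B])\subseteq(N(A)\setminus B)\cup(N(B)\cap A)$, and therefore
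\[
|N(A\setminus N[B])|+|N(B\setminus N[A])|\le|N(A)|+|N(B)|.
\]
If $A$ met $N[B]$ for distinct $A,B\in\mathcal A$, we could thus replace one of them by a smaller thin set, uncovering only vertices of $Z^*$. Hence the members of $\mathcal A$ are disjoint and nonadjacent. Put $X=Z^*\setminus\bigcup\mathcal A$. A component of $G-X$ either lies in some $A\in\mathcal A$ and has its neighbors in $N(A)$, or is an uncovered component of $G-Z^*$ and is small.
\end{proof}

A component that lacks a store or a link can be broken up further.

\begin{lemma}\label{lem:refine}
Let $D$ be a connected set. Suppose $D$ contains no store on some $u\in N(D)$, or no link on some pair $u,v\in N(D)$. Then there is $Z\subseteq D$ of bounded size such that every big component of $G[D]-Z$ has fewer neighbors in $G$ than $D$ has.
\end{lemma}

\begin{proof}
Suppose there is no link on $u,v$. Let $K$ be the set of vertices of $D$ that lie on a $u$--$v$ path with interior in $D$. All such paths have fewer than $\ell$ edges. Consider the connected subsets of $D$ of size $s+1$ that meet $K$.

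Assume that many of them, $Q_1,Q_2,\dots$, are disjoint. Choose such a path $P_i$ through a vertex $q_i\in Q_i$. By the sunflower lemma, we may assume that the sets $V(P_i)\cup Q_i$ pairwise intersect in the same kernel. Discard the boundedly many $Q_i$ that meet the kernel. For $2\ell+1$ indices, the kernel vertices $x$ and $y$ closest to $q_i$ on its two sides along $P_i$ are the same. The subpaths strictly between $x$ and $y$, together with the sets $Q_i$, are disjoint big sets adjacent to $x$ and $y$. By Lemma~\ref{lem:many}, $2\ell$ of them contain a link on $x,y$. The remaining path joins $u$ to $x$ and $y$ to $v$, a contradiction.

So a bounded set $Z\subseteq D$ hits all these subsets. The set $K\cup\{u,v\}$ is a block of $G[D\cup\{u,v\}]+uv$, and $D$ is connected. Hence each component of $G[D]-K$ has exactly one neighbor in $K$ and is adjacent to neither $u$ nor $v$. Moving each vertex of $Z\setminus K$ to this neighbor, we may assume $Z\subseteq K$. Every big component of $G[D]-Z$ is then a component of $G[D]-K$, and has at most $1+|N(D)|-2$ neighbors.

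Suppose there is no store on $u$. Apply the same sunflower argument to all connected subsets of size $s+1$, with paths from $u$ to them. Many disjoint ones would give a store on a kernel vertex, and hence on $u$. So a bounded set $Z$ hits them all, and $G[D]-Z$ has no big component.
\end{proof}

\begin{lemma}\label{lem:core}
Every set $X_0$ lies in a core of bounded size. Such a core can be found in time $f(k,\ell,|X_0|)\cdot n^{O(1)}$.
\end{lemma}

\begin{proof}
Start with the set $X$ of Lemma~\ref{lem:thin}. There are at most $2^{|X|}$ boxes. By Lemma~\ref{lem:many}, a box that violates the definition has fewer than $2\ell$ components. Apply Lemma~\ref{lem:refine} to each of these components and add the sets $Z$ to $X$. The other boxes keep their components and neighbors, so they still satisfy the definition. The largest number of neighbors of a violating box decreases. After at most $a$ rounds we have a core.

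Being a core is expressible in \MSOT, so a smallest core containing $X_0$ is found by the optimization form of Courcelle's theorem~\cite{ALS}.
\end{proof}

\section{\texorpdfstring{\MSOT}{MSO2}-Discovery without Obstructions is in \FPT}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}. For $C\subseteq V(G)$, let $G_C$ be the graph on $N[C]$ formed by the edges with an end in $C$. A \emph{run} on $C$ is a set $T\subseteq C$ together with an integer flow in $G_C$ that has net inflow $1_T(v)-1_S(v)$ at every $v\in C$. Its \emph{output} $\alpha\in\Z^{N(C)}$ lists the net inflows at $N(C)$. Its \emph{type} $\theta$ is the type of $(G_C,T)$ with boundary $N(C)$, for the quantifier rank of $\phi$.

The \emph{table} of $C$ records the least cost of a run for each pair $(\theta,\alpha)$, whenever this cost is at most $n^2$. Outputs are bounded by the cost. So if $|N(C)|\le a$, the table has $n^{O(a)}$ entries per type. The table of $V(G)$ solves the problem.

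Let $|N(C)|\le a$. Take a core $X$ of $G_C$ that contains $N(C)$ and a vertex of $C$. Compute the tables of the big components of $G_C-X$ recursively. Each call puts a new vertex into its core, so there are at most $n$ calls overall. The table of a box is obtained by adding its components one at a time, summing outputs and costs and composing types. It remains to compute one entry $(\theta,\alpha)$ for $C$ from the tables of the boxes.

\subsection{A linear system with independent columns}

Two small components of $G_C-X$ belong to the same \emph{class} if an isomorphism between them preserves colors, $S$, and adjacency to $X$. There are boundedly many classes. Add to $X$, in one step, all classes with fewer than $2\ell|X|^3$ members. The set $X$ stays bounded and the boxes are unchanged. In each remaining class we can now \emph{reserve} one member for each pair of its neighbors and $\ell$ members for each triple, all distinct.

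Represent each class by one member $D$. Tokens leave $D$ through \emph{gates} $d^+$ and enter it through gates $d^-$. If $|D|\ge3$, every $d\in D$ has both gates, and they \emph{serve} the neighbors of $d$ in $X$. If $|D|\le2$, each $d\in S\cap D$ has only the gate $d^+$, each $d\in D\setminus S$ has only the gate $d^-$, and these serve all of $N(D)$.

An \emph{option} consists of a final set $U\subseteq D$ and, for each gate, a number of tokens in $\{0,\dots,|D|\}$ that pass through it. Its cost is the least cost of a flow in $G[D]$ that turns $S\cap D$ into $U$ when these tokens are removed or added at the vertices of the gates. Options without such a flow are discarded.

We introduce the following nonnegative integer variables.
\begin{itemize}
\item For each option of each class, the number of members that use it.
\item For each gate $d^\pm$ and each $x$ that it serves, the number of tokens sent from $d^+$ to $x$, or from $x$ to $d^-$. The unit cost is the distance between $d$ and $x$ in $G[D\cup\{x\}]$.
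\item For distinct $x,y\in X$ that are adjacent or are neighbors of a common class, the number of tokens sent from $x$ to $y$. The unit cost is the length of a shortest such connection.
\end{itemize}
There is one flow conservation equation for each vertex of $X$ and each gate. For each class, a \emph{counting} equation says that its option variables sum to its number of members. The equation of $x\in X$ includes the outputs of the boxes at $x$, and asks for net inflow $\alpha_x$ if $x\in N(C)$ and $1_T(x)-1_S(x)$ otherwise. Let $M$ be the coefficient matrix of the variables listed above. Its size and entries are bounded.

A solution, together with runs on the boxes, gives a run on $C$ of at most the same cost. Conversely, take a run on $C$ and decompose its flow in each $G_D$ into paths and cycles. Discard the cycles and split the paths at $N(D)$. A path between two neighbors of $D$ is counted by a variable of the third form. A path with one end in $D$ is counted at a gate. This gives a solution with the same final set and at most the same cost.

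The type of the run is determined by $T\cap X$, the types of the boxes, and the option variables capped at a bounded threshold $\Gamma$. By Cramer's rule there is a bounded $\Delta$ such that every dependent set of columns of $M$ supports a nonzero integer kernel vector with entries in $[-\Delta,\Delta]$. Call a variable \emph{large} if its value is at least $\Gamma+\Delta$.

\begin{lemma}\label{lem:basic}
Every table entry is attained by a solution whose large variables have linearly independent columns.
\end{lemma}

\begin{proof}
Fix $T\cap X$ and the runs on the boxes as in an optimal solution. Let $z$ be the lexicographically least optimal vector of variables that gives the type $\theta$. Suppose its large columns are dependent, with a kernel vector $\eta$ as above. Then $z+\eta$ and $z-\eta$ are solutions of type $\theta$. Their costs average to the cost of $z$, so both are optimal. One of them precedes $z$, a contradiction.
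\end{proof}

We guess $T\cap X$, the types of the boxes, a set of large variables with independent columns, and the values of all other variables. There are boundedly many guesses, and we keep those that give the type $\theta$.

Call an equation \emph{closed} if no box output occurs in it. Consider the homogeneous closed equations in the large variables. A variable that vanishes in all their real solutions can take only one value. We compute this value by Gaussian elimination, check that it is an integer and large, and substitute it. The remaining large variables are \emph{free}. From now on $M$ has only their columns. Two properties hold.
\begin{itemize}
\item[(F1)] The columns of $M$ are linearly independent.
\item[(F2)] For every free variable $c$ there is a real vector $\eta$ with $\eta_c\ne0$ such that $M\eta$ vanishes on all closed equations.
\end{itemize}

\subsection{The boxes interact along a structure of constant width}

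The \emph{support} of a free variable is the set of equations in which it occurs. The \emph{interaction graph} $J$ has the equations and the boxes as nodes. Two equations are adjacent if they lie in a common support, and a box is adjacent to the equations of its neighbors. The equations of vertices of $X$ are \emph{core nodes}. The gate equations and the counting equation of a class are its \emph{virtual nodes}. Let $\mathcal B$ be the set of boxes.

We first show how to pass from $J$ back to $G$.

\begin{lemma}\label{lem:lift}
Let $U_1,\dots,U_m$ be disjoint connected sets in $J$, each containing a core node. Form a graph on vertices $U_1,\dots,U_m$ as follows.
\begin{enumerate}
\item Join two sets if they are adjacent in $J$ or contain virtual nodes of the same class.
\item Add a copier on any three sets that contain virtual nodes of the same class.
\item For each box outside the sets, add either a store on one chosen adjacent set or a link on two chosen adjacent sets.
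\end{enumerate}
For suitable gadgets of length $\ell$, this graph is a minor of $G$.
\end{lemma}

\begin{proof}
Start the branch set of $U_i$ with the vertices of its core nodes and one component of each box in $U_i$. If $U_i$ contains a virtual node of a class, it also contains a gate of that class and a core node served by this gate. So every connection that is still missing, inside a branch set or between two of them, can be made between two neighbors of one class. We use the member reserved for that pair. The stores and links exist because $X$ is a core.

In the second item we get three distinct gates of a class, serving vertices in three distinct branch sets. Hence $|D|\ge3$, and the three vertices have neighbors in $D$ that are not all equal. In a spanning tree of $G[D]$, remove an edge that separates two of these neighbors, and then one further edge. The three parts contract to a path to which the three vertices attach as in a copier. We do this in the $\ell$ members reserved for the triple.
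\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:width}
The width $tw(J,\mathcal B)$ is at most a computable function of $k$.
\end{lemma}

\begin{proof}
We use constants $d\ll m\ll r$, each sufficiently large in terms of $k$ and the earlier ones, such that $\lambda=8(d+5)$ divides $r$. If the width is large, Theorem~\ref{thm:rooted} gives a \emph{frame} in $J$. This is a wall with $r$ horizontal and $r$ vertical paths, together with disjoint paths that continue the vertical paths above the wall and end in boxes. The \emph{center} is the subwall with both indices in $[3\lambda,r-3\lambda]$.

A \emph{fork} is a new node joined to three nodes of one support. These three nodes form a triangle in $J$. They are virtual nodes of one class, since only option variables occur in more than two equations. We will find many boxes or forks on the wall and arrange them into an obstruction.

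\subparagraph*{Step 1: finding forks.}
If $m$ branch paths of the center contain a box, we skip this step. Otherwise we perform $m$ rounds. We maintain a graph $K$, initially the frame, and a set $A$ of equations, initially empty.

A branch path $P$ of the center is \emph{clean} if it contains no box, no fork, and no node of $A$. Its \emph{targets} are the boxes and the nodes of $J-A$ that lie in $K$ but not in the interior of $P$. For each edge $e$ of a clean path, fix a free variable $c(e)$ whose support contains both ends of $e$.

\begin{claim}\label{cl:three}
In each round, some clean path $P$ has an edge $e$ such that $J-A$ contains three disjoint paths from the support of $c(e)$ to the targets of $P$.
\end{claim}

Given the claim, a round proceeds as follows. Let $x,y$ be the ends of $P$. The two parts of $P-e$ lead disjointly from the support to $x$ and $y$. By the augmenting-path form of Menger's theorem, we may therefore assume that two of the three paths end in $x$ and $y$, and that each path has only its last node among the targets. Join a fork to the three starting nodes. Replace $P$ by the new $x$--$y$ path through the fork, and add the third path to $K$ as the \emph{leg} of the fork. If the leg ends in an equation, add it to $A$. A round makes at most four branch paths unclean. So there are always at most $5m$ unclean ones, and $|A|\le m$.

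We now prove the claim. Suppose it fails. For distinct nodes $u,v$ of a clean path $P$, let $R(u,v)$ be the set of nodes of $J-A-\{u,v\}$ that cannot reach a target of $P$ in this graph. Call the subpath $uPv$ \emph{sealed} if, for each of its edges $e$, the support of $c(e)$ lies in $R(u,v)\cup\{u,v\}\cup A$. Then $R(u,v)$ contains the interior of $uPv$. It contains no other node of $P$, since these reach an end of $P$.

Every edge $e$ lies in a sealed subpath. Indeed, by Menger's theorem at most two nodes separate the support of $c(e)$ from the targets in $J-A$. There must be one, say $u$, in one part of $P-e$ and one, say $v$, in the other. The interior of $uPv$ then lies in $R(u,v)$. Every edge of $uPv$ other than $e$ has an end in this interior, and supports are cliques. So $uPv$ is sealed.

Suppose $uPv$ and $u'Pv'$ are sealed, where $u,u',v,v'$ are distinct and occur in this order. The set $R(u,v)\cup R(u',v')$ contains $u'$ and $v$, contains no target, and has all its neighbors in $\{u,v'\}\cup A$. So $uPv'$ is sealed. Hence the maximal sealed subpaths partition the edges of the clean paths. Let $\mathcal I$ be the set of these subpaths and $E$ the set of their ends. If the center has $\nu$ branch nodes, it has at least $1.4\nu$ branch paths, and therefore
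\begin{equation}\label{eq:count}
|\mathcal I|-|E|\ \ge\ 0.4\nu-5m\ >\ |A|.
\end{equation}

For $I=uPv\in\mathcal I$, choose an edge $e_I$ of $I$ and a vector $\eta$ for $c(e_I)$ as in (F2). Obtain $\eta_I$ from $\eta$ by setting to zero all variables whose support is not contained in $R(u,v)\cup\{u,v\}\cup A$. The nodes of $R(u,v)$ are closed equations, because boxes are targets. No variable occurring in them has been changed. Thus $M\eta_I$ vanishes outside $\{u,v\}\cup A$.

The vector $\eta_I$ is nonzero at $c(e_I)$. For $I'\ne I$, the edge $e_{I'}$ has an end outside $R(u,v)\cup\{u,v\}\cup A$, so $\eta_I$ is zero at $c(e_{I'})$. Hence the vectors $\eta_I$ are linearly independent, and by (F1) so are the vectors $M\eta_I$. These lie in a space of dimension at most $|E|+|A|$, contradicting~\eqref{eq:count}. This proves Claim~\ref{cl:three}.

\medskip
After $m$ rounds, $K$ has maximum degree at most $a$: boxes have degree at most $a$, and all other nodes at most four. Each leg ends on the frame, on an earlier leg, or in a box off the frame. From a fork, follow its leg, and continue along earlier legs until reaching the frame or a box. We call this path the \emph{route} of the fork and its last node the \emph{landing}. Routes with different landings are disjoint. Since only clean paths are replaced, no fork has its landing on its own branch path.

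\subparagraph*{Step 2: separating the forks.}
Fix a shift $\sigma\in[\lambda]$. The \emph{cells} are the subwalls whose two index ranges are both of the form $[\sigma+i\lambda,\ \sigma+(i+1)\lambda-d]$ with $1\le i\le r/\lambda-3$. The \emph{town} is the subwall that extends $d$ paths beyond the cells on each side. Divide the rest of the frame into a left and a right half, both connected. The \emph{zones} are the cells, these two halves, and the individual boxes off the frame.

A node of the wall is \emph{safe} if it lies in a zone and is at least three horizontal or vertical paths away from the borders of all cells and of the town. Nodes off the wall are safe. A given node is unsafe for at most $2(d+5)=\lambda/4$ shifts. A cell contains a constant number of branch paths, independent of $m$.

If Step 1 was skipped, some shift thus gives $2k^2$ safe boxes in distinct cells, and we go to Step~3. Otherwise, choose a shift for which at least $m/2$ forks are safe and have safe landings. There are two cases.
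\begin{itemize}
\item Many of these forks land in pairwise distinct zones. We keep such forks, except those landing in one of the two halves.
\item Many of them land in the same zone, which we then call \emph{spoiled}. Ignore the forks inside this zone. The zone and the routes of the others form a connected graph of maximum degree at most $a$, in which these forks are leaves. In a rooted spanning tree, repeatedly cut off a lowest subtree that has at least two of them. Each such subtree has at most $a$ of them. This gives many disjoint paths that join forks in pairs. We keep one fork of each pair, and take the path as its new route and the other fork as its landing.
\end{itemize}
In both cases we have many forks with disjoint routes. Outside the spoiled zone, the routes meet the frame only in their ends. Each cell contains a constant number of the kept forks and their landings. So we can keep $4k^2$ forks such that no cell is used by two of them, where a fork \emph{uses} its own cell and that of its landing. Among them, $2k^2$ land in boxes off the frame, or $2k^2$ land in cells.

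\subparagraph*{Step 3: building an obstruction.}
On the top side of each cell, mark as ports the nodes where the vertical paths at distances $d$, $2d$, and $3d$ from its left side leave upward. The cell together with an extra node joined to the ports is a subdivision of a $3$-connected graph. This remains true after adding a route with both ends in the cell. So a fork that lands in its own cell has three internally disjoint paths to the three ports, within the cell and the route. Every other kept fork or box has two internally disjoint paths to two ports of its cell. A landing in another cell has a path to a port of that cell.

Contract the town outside the used cells to a grid, and apply Lemma~\ref{lem:draw} with $h=k^2$ to one of the following patterns. There are finitely many, which determines $d$. A spoiled cell is avoided by making it the rectangle of an isolated site.
\begin{itemize}
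\item If we have boxes in cells, or forks landing in boxes off the frame, take the $k\times k$ grid with a site on every edge.
\item If we have forks landing in cells, take the $k\times k$ grid with a site adjacent to $(i,j)$, $(i+1,j)$, $(i,j+1)$ for all $i,j<k$. The first row consists of roots. If a fork uses two cells, split its site into one of degree two and one of degree one. Place the ports for the roots in line with left sides of cells, in a half that is not spoiled.
\end{itemize}
Extend the branch sets through the ports and along the routes, up to the neighbors of the kept forks and boxes. Extend those of the roots upward, up to the neighbors of the boxes that end the frame. In the first pattern, the interior of each route becomes an additional set; it contains a core node, as it is adjacent to a box. Now delete all forks that lie inside the sets. Their neighbors form triangles, so no connectivity or adjacency is lost.

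Suppose some branch set has no core node. Then it consists of virtual nodes of a single class, and it meets $k^2$ vertical paths. Take these paths with their upward continuations, without forks and without the final boxes. Each contains a core node and a virtual node of that class, and each is adjacent to a box of its own. Lemma~\ref{lem:lift} gives a copier grid of order $k$ in $G$.

Otherwise Lemma~\ref{lem:lift} applies to the sets we built. In the first pattern, each site yields a link, either inside a box or as a copier with a store. In the second, each fork yields a copier and each root a store. In all cases $G$ has an obstruction of order $k$ and length $\ell$ as a minor, a contradiction.
\end{proof}

We are now ready to complete the algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Fix a table entry and a guess. We must choose integers in $[\Gamma+\Delta,n^2]$ for the free variables, and an output for each box, so that all equations hold and the cost is least. The graph $J$ has bounded size. By brute force we find a tree decomposition of $(J,\mathcal B)$ on a set $Y$, whose width $w$ is constant by Lemma~\ref{lem:width}.

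Let $R$ be a component of $J-Y$. The variables occurring in $R$ occur only in $N[R]$, and $|N(R)|\le w+1$. Fix the outputs of the boxes in $N(R)$, and the total contribution of these variables to each equation in $N(R)$. By (F1), at most one assignment to the variables gives these contributions and satisfies the equations of $R$. We find it by Gaussian elimination and check integrality and range. So $R$ can be replaced by a cost table, attached to a bag that contains $N(R)$.

Every other variable has its support in a bag, as supports are cliques. We run dynamic programming over the decomposition. A state gives an output for each box in the bag and a partial sum for each equation in the bag. Each variable, each attached table, and each contribution of a box to an equation of $Y$ is added at one bag. When an equation is forgotten we check it, and when a box is forgotten we add its cost. Up to a bounded factor this takes time $n^{O(aw)}$. The same bound holds for all guesses, entries, and recursive calls together, and $aw$ depends only on $k$.
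\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By minor testing~\cite{GM13}, find the least $\ell$ for which $G$ is $(k,\ell)$-free. Every $\ell$ with $\p_k(\ell)>\p(G)$ has this property, so $\ell$ is bounded in terms of $\p(G)$. Apply Theorem~\ref{thm:alg}.
\end{proof}

\section{Hardness for Max Leaf Number and Bandwidth}\label{sec:maxleaf}

All our reductions start from \LC. The input is a planar digraph $D$ without loops and, for each arc $e$, a nonempty list $L_e$ of positive multiples of four, written in unary. The task is to choose $z_e\in L_e$ so that inflow equals outflow at every vertex.

In \textsc{Grid Tiling} we are given sets $S_{ij}\subseteq[n]^2$ for $i,j\in[\kappa]$. We must pick a pair from each so that horizontal neighbors agree in the first coordinate and vertical neighbors in the second. It is \WO-hard for the parameter $\kappa$, by a polynomial reduction from $\kappa$-\textsc{Clique}~\cite{Cygan}.

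\begin{lemma}\label{lem:circ}
\textsc{Grid Tiling} reduces in polynomial time to \LC\ on a digraph that depends only on $\kappa$.
\end{lemma}

\begin{proof}
For all $i,j$ take an arc $p_{ij}q_{ij}$ with list $\{x+(n+1)y:(x,y)\in S_{ij}\}$. Add horizontal arcs $q_{ij}p_{i,j+1}$ with list $[n]$ and vertical arcs $q_{ij}p_{i+1,j}$ with list $(n+1)[n]$. Add such arcs also from a common source into the left and top sides, and from the right and bottom sides to a common sink. Join the sink to the source by an arc with list $[\kappa n(n+2)]$. The digraph is planar. Since $x+(n+1)y$ determines $x$ and $y$, circulations correspond to tilings. Finally, multiply all values by four.
\end{proof}

In our constructions, a vertex \emph{changes} if it lies in exactly one of $S$ and $T$. An \emph{emitter} is a vertex in $S$, so it releases a token when it changes. An \emph{absorber} is a vertex outside $S$. The formulas are given in Appendix~\ref{app}.

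To prove Theorem~\ref{thm:maxleaf}, we replace each arc by a path with one \emph{switch} per list value. One switch is selected, and it heavily penalizes any flow other than its value. Each other switch pushes many tokens forward along one stretch and backward along an equally long one. Additional flow costs on the first stretch what it saves on the second, so it passes essentially for free.

\subparagraph*{Segments.}
A \emph{segment} is a path on nine vertices: two \emph{signals} of four vertices each, followed by a \emph{work vertex}. Each signal initially has tokens on its first and last vertex. The work vertex is idle, or it is an emitter or absorber that is \emph{fixed} or \emph{switched}. A segment is idle if its work vertex is.

\subparagraph*{Switches.}
Let $B$ exceed all list values, and let $\mu$ be a number chosen below. The switch for a value $z$ is a sequence of segments whose work vertices are, in order, $z$ fixed absorbers, $B$ switched emitters, $\mu$ idle vertices, $2B$ switched absorbers, $\mu$ idle vertices, $B$ switched emitters, and $z$ fixed emitters.

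\medskip
The graph $G$ arises from $D$ by replacing each arc $e$ with a path that runs through the switches for all $z\in L_e$. The formula expresses the following conditions.
\begin{itemize}
\item[M1.] Each segment has one of three states. In state $\mathsf L$ its first signal changes entirely, in state $\mathsf R$ its second signal does, and in state $\mathsf Z$ neither does. No other signal vertex changes.
\item[M2.] All segments of a switch have the same state. Consecutive switches have states $\mathsf{LL}$, $\mathsf{LZ}$, $\mathsf{ZR}$, or $\mathsf{RR}$. The first switch of a path is not in state $\mathsf R$, and the last is not in state $\mathsf L$.
\item[M3.] Fixed work vertices change. Idle vertices and the vertices of $D$ do not. A switched vertex changes if and only if its segment is not in state $\mathsf Z$.
\end{itemize}
By M2, each path has exactly one switch in state $\mathsf Z$. Call an edge \emph{idle} if it follows a vertex of an idle segment. The number of other edges does not depend on $\mu$. Let $\mu$ be $2B$ times this number, and put
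\[
b=18\mu B\sum_{e}(|L_e|-1)+\mu .
\]

\begin{lemma}\label{lem:param}
If $D$ has $m$ arcs, then $G$ has max leaf number and bandwidth $O(m)$.
\end{lemma}

\begin{proof}
A spanning tree has at most $2+\sum_v\max\{\deg(v)-2,0\}\le 2+2m$ leaves. For the bandwidth, order the vertices by distance from $V(D)$. Each distance occurs at most $2m$ times.
\end{proof}

\begin{lemma}\label{lem:mlcorrect}
The discovery instance is positive if and only if the circulation instance is.
\end{lemma}

\begin{proof}
Let $T$ satisfy M1--M3. Each switch emits as many tokens as it absorbs. So a flow from $S$ to $T$ is determined by the amounts $\alpha_e$ that enter the paths, and the possible vectors $\alpha$ are exactly the integer circulations of $D$.

If flow $x$ enters an idle segment, its nine idle edges all carry $x$, except that outside state $\mathsf Z$ two of them carry $x+1$ and $x-1$. They cost at least $9|x|$, with equality if $x\ne0$ or the state is $\mathsf Z$. Hence the idle edges of the switch for $z\in L_e$ cost $18\mu|\alpha_e-z|$ in state $\mathsf Z$. In the other states they cost at least
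\[
9\mu\bigl(|\alpha_e-z+B|+|\alpha_e-z-B|\bigr)\ge18\mu B,
\]
and exactly $18\mu B$ if $|\alpha_e-z|<B$.

Given a solution $(z_e)$, put the switches for the values $z_e$ in state $\mathsf Z$ and let $\alpha_e=z_e$. The idle edges cost $b-\mu$. Every other edge carries at most $2B$, so the total is at most $b$.

Conversely, suppose the cost is at most $b$, and let $z_e$ be the value of the switch in state $\mathsf Z$ on the path of $e$. Then $18\mu\sum_e|\alpha_e-z_e|\le\mu$. So $\alpha_e=z_e$ for all $e$, and $(z_e)$ is a circulation.
\end{proof}

The construction takes polynomial time and $G$ is planar. So Lemmas~\ref{lem:circ}--\ref{lem:mlcorrect} prove Theorem~\ref{thm:maxleaf}.

\section{Hardness for All Obstructions}\label{sec:hard}

In this section we prove Theorem~\ref{thm:main}(2). The remaining gadgets may have no long paths, so we cannot make errors overwhelmingly expensive. Instead we balance the costs exactly.

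\subsection{Devices and prices}

A \emph{device} is a colored graph with terminals, initial tokens, and a rule that says which final sets are allowed. Terminals hold no token initially or finally. A \emph{run} is an allowed final set with a flow that has the correct net inflow at all non-terminals. Its output $\alpha$ lists the net inflows at the terminals.

Each terminal $u$ has a \emph{price} $\pi_u\in\frac12\Z$. The \emph{reduced cost} of a run is its cost minus $\sum_u\pi_u\alpha_u$. A device \emph{realizes} a relation $\mathcal R$ with \emph{base} $\beta$ if every run has reduced cost at least $\beta$, and $\mathcal R$ is the set of outputs of runs with reduced cost exactly $\beta$.

We \emph{glue} devices by identifying terminals of equal price and making the resulting vertex a non-terminal. The outputs there must sum to zero, so their price terms cancel. The glued device therefore realizes the composed relation, with the sum of the bases as its base. If no terminal remains, we take this sum as the budget. The resulting discovery instance is positive if and only if all the relations can be satisfied together. All bases below are computable in polynomial time.

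Attaching to a terminal leaves that must change translates a relation by any integer vector. Longer bundles and copiers contain such leaves, so we use translations freely. Let $B$ be a sufficiently large polynomial bound on all values.

\begin{lemma}\label{lem:store}
Let $L$ be a nonempty list of positive multiples of four, and fix $\pi\in\frac12\Z$. For either form of store, a device of polynomial size contained in such a store realizes $L$ at price $\pi$.
\end{lemma}

\begin{proof}
In the tree, give the terminal one child for each $z\in L$, with $z+p_z$ emitters and $p_z$ absorbers as leaves. All leaves of exactly one child change, and nothing else does. The output is $z$ and the reduced cost is $(2-\pi)z+2p_z$. Since $(2-\pi)z$ is even, we can choose integers $p_z\ge0$ that make this independent of $z$.

In the path, write $L=\{z_1<z_2<\cdots\}$, $z_0=0$, and $d_i=z_i-z_{i-1}$. Start with $\lceil|\pi|\rceil$ vertices that never change, and continue with one block for each $i$. Block $i$ has $d_i$ emitters followed by a \emph{pad}. Let $c_i$ be the sum of the distances of these emitters from the terminal, and put $p_i=c_i-\pi d_i\ge0$. Write the integer $p_i$ as a sum of four squares. For each square $h^2$, the pad has $h$ emitters followed by $h$ absorbers. Changing the whole pad costs $p_i$ when no flow passes through it.

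A block is \emph{on} if exactly its first $d_i$ vertices change, and \emph{off} if exactly its pad changes. The rule is that a nonempty initial sequence of blocks is on and the rest are off. If $j$ blocks are on, the output is $z_j$, and no flow passes through the others. So the reduced cost is always $\sum_ip_i$. The length $\Lambda$ of the path satisfies $\Lambda\le O(B)+8|L|\sqrt{B(\Lambda+|\pi|)}$, and is therefore polynomial.
\end{proof}

\begin{lemma}\label{lem:copier}
Every form of copier realizes $\{(z,z,z):|z|\le B\}$ at prices of which exactly one is an integer.
\end{lemma}

\begin{proof}
Take $2B$ paths. The rule is that each path ends up empty or full. Up to symmetry, the positions of the terminals $u,v,w$ are as in one of the following rows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccccc}
positions & tokens & prices & moves if empty & move if full & reduced cost\\\hline
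$1,2,3$ & $1,2,3$ & $\frac12,\,1,\,\frac32$ & $1\to u,\ 2\to v,\ 3\to w$ & none & $0$\\
$1,1,3$ & $1,3$ & $\frac12,\,-1,\,\frac12$ & $1\to u,\ 3\to w$ & $v\to2$ & $1$\\
$2,2,1$ & $1,2$ & $\frac12,\,-1,\,\frac12$ & $2\to u,\ 1\to w$ & $v\to3$ & $1$\\
$1,1,2$ & $1,2$ & $0,\,-\frac32,\,\frac12$ & $1\to u,\ 2\to w$ & $v\to3$ & $\frac32$
\end{tabular}
\end{center}
Decompose the flow at one path into token moves. The prices of any two terminals differ by less than their distance, so a move between terminals has positive reduced cost. A move from position $i$ to a terminal $x$ has reduced cost $\mathrm{dist}(i,x)-\pi_x$, and the reverse move has $\mathrm{dist}(i,x)+\pi_x$. In each row, the listed moves are the unique minimizers, and both outcomes have the reduced cost shown. Their outputs differ by $(1,1,1)$. Summing over the paths and translating proves the lemma.
\end{proof}

\begin{lemma}\label{lem:link}
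Every form of link other than the path realizes $\{(z,z):z\in L\}$, for every nonempty list $L\subseteq4\Z$, at prices that do not depend on $L$.
\end{lemma}

\begin{proof}
For a copier with a store, glue the devices of Lemmas~\ref{lem:store} and~\ref{lem:copier}, with a positive translate of $-L$ in the store, and translate back.

For a bundle on $u,v$, assume by translation that $L$ is positive. Put $\pi_u=\frac12$ and $\pi_v=-\frac12$. For each $z\in L$ take a tail with an empty root, $z$ emitters, and $z$ absorbers. On a path, arrange them by repeating the sequence emitter, absorber, absorber, emitter. Then, as on a star, the emitters and the absorbers have the same total distance from the root. The rule is that in exactly one tail precisely the emitters change, and in all other tails precisely the absorbers change. The cost inside the tails does not depend on this choice.

Let $y_u,y_v$ be the flows from the root of the tail for $z$ to the terminals, so that $y_u+y_v=\pm z$. Their reduced cost is
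\[
|y_u|-\tfrac12y_u+|y_v|+\tfrac12y_v\ \ge\ \tfrac12(|y_u|+|y_v|)\ \ge\ \tfrac12z .
\]
Equality holds exactly for $(y_u,y_v)=(z,0)$ in the emitting tail and $(0,-z)$ in the others. So the realized outputs are $(z,\ z-\sum_{z'\in L}z')$ for $z\in L$. A translation finishes the proof.
\end{proof}

\subsection{Assembling the reduction}

A \emph{link pattern} is a pattern without roots in which every site has two neighbors, given in some order. A \emph{copier pattern} is a pattern in which every site has three neighbors, listed clockwise. A \emph{kind} $\tau$ fixes gadgets with numbered terminals, up to their length: a link for link patterns, and a copier and a store for copier patterns. There are finitely many kinds. The graph $H[\tau,\ell]$ arises from a pattern $H$ by replacing each site with the link or copier of kind $\tau$ and length $\ell$ on its neighbors, and attaching the store to each root.

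\begin{lemma}\label{lem:uniform}
Let $H$ be a link pattern. Every link grid of length $\ell$ whose order is sufficiently large in terms of $H$ has a minor $H[\tau,\ell]$ for some kind $\tau$. The same holds for copier patterns and copier grids.
\end{lemma}

\begin{proof}
Take $d$ from Lemma~\ref{lem:draw}. Number the rows and columns from zero, and trim the grid so that its sides lie at multiples of $d$. Choose many links or copiers at interior positions whose coordinates are multiples of $5d$. Around each take a square of side $4d$, and join its terminals inside the square by disjoint paths to ports at multiples of $d$ on the top side. Number the terminals by their ports, from left to right. Enough of these gadgets are of the same kind, and so are enough of the stores at multiples of $d$. Reduce all other links to edges, and apply Lemma~\ref{lem:draw}.
\end{proof}

\begin{lemma}\label{lem:reduce}
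For every kind $\tau$ there is a polynomial-time reduction from \LC\ to \FOD\ with a fixed formula. Its graph is a minor of $H[\tau,\ell]$ for some $\ell$, where the pattern $H$ depends only on $\tau$ and the digraph $D$.
\end{lemma}

\begin{proof}
If $\tau$ is the path link, use Section~\ref{sec:maxleaf}. For another link, subdivide each arc $e=pq$ by a vertex $m_e$. Place the link of Lemma~\ref{lem:link} for $-L_e$ on $(p,m_e)$ and the one for $L_e$ on $(q,m_e)$. The vertices of $D$ are always first terminals and the vertices $m_e$ always second terminals, so the prices match. Together, the two links take some $z_e\in L_e$ from $p$ and deliver it to $q$. Gluing at the vertices of $D$ demands a circulation.

Now let $\tau$ consist of a copier and a store. We build a planar arithmetic circuit from the following devices.

\subparagraph*{Wires and dumps.}
A path with $j$ edges whose ends have prices $\pi$ and $\pi+j$ realizes $\{(-z,z):z\ge0\}$. After translation it passes on all values in $[-B,B]$. So we can change the price of any terminal by any integer.

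A \emph{dump} has one terminal and realizes a set that contains all even numbers in $[-B,B]$. At price $1$, use leaves with tokens that may change freely. At price $\frac32$, use pendant paths with two tokens, in which both vertices change or neither does. In both cases all allowed final sets have reduced cost zero, and we translate. With wires, we get dumps at every price.

\subparagraph*{Gates.}
Dumping one terminal of a copier leaves the relation $(z,z)$, for at least all even $z$ in range. This device turns an incoming value into its negative. Dumping the terminal with integer price gives a negation gate whose two prices we can move to $\frac12$. Dumping another terminal gives a negation between an integer price and a non-integer price. Attach the latter, followed by a negation gate, to the terminal with integer price of a copier. This yields $(z,z,z)$ with all prices moved to $\frac12$. With one more negation, it duplicates a value. Gluing two outgoing terminals to an incoming one adds values, and declaring a terminal to be a non-terminal tests a value for zero.

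Each gate is a tree-like arrangement of copiers and paths. The relations $(z,z)$ and $(z,z,z)$ are symmetric, so the cyclic order of their terminals does not matter. We can thus draw every copier clockwise.

\subparagraph*{The circuit.}
On the outer face, place for each arc $e$ a store that realizes $L_e$ at price $\frac12$. From these inputs compute inflow minus outflow at each vertex of $D$, and test it for zero. Remove crossings as in the classical planar crossover~\cite{McColl}: to cross $x$ and $y$, form $x+y$ between them, and subtract $x$ on one side and $y$ on the other. All values are multiples of four of polynomial size. Hence the relations can be satisfied together exactly when there is a circulation.

Every dump and every set of translating leaves is a subgraph of one additional copier, attached at a single terminal. So the graph is a minor of $H[\tau,\ell]$ for a copier pattern $H$ that does not depend on the lists.
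\end{proof}

For each $\kappa$, consider the patterns that Lemmas~\ref{lem:circ} and~\ref{lem:reduce} produce for all kinds and all parameter values up to $\kappa$. Let $H_\kappa$ be the disjoint union of the link patterns among them, and $H'_\kappa$ that of the copier patterns.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The function $\p_k$ is nondecreasing, so by assumption it is bounded for every $k$. Given $\kappa$, choose $k$ large enough in Lemma~\ref{lem:uniform} for both $H_\kappa$ and $H'_\kappa$. Apply the lemma to obstructions attaining $\p_k(\ell)$. One kind $\tau$ occurs for infinitely many $\ell$. By monotonicity, $\p$ is bounded on the graphs $H_\kappa[\tau,\ell]$, or on the graphs $H'_\kappa[\tau,\ell]$, over all $\ell$.

One kind works for infinitely many $\kappa$, and hence for all $\kappa$. For this kind, Lemmas~\ref{lem:circ} and~\ref{lem:reduce} reduce \textsc{Grid Tiling} in polynomial time to instances on which $\p$ is bounded in terms of $\kappa$.
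\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
All graphs in $\mathcal G$ are $(\omega(\mathcal G)+1,\ell)$-free for one $\ell$, so Theorem~\ref{thm:alg} gives the algorithm.

For the converse, the exponents of our reductions do not depend on $\kappa$. Under ETH, the exponent needed for $\kappa$-\textsc{Clique} tends to infinity with $\kappa$~\cite{Cygan}. Choose $\kappa$ large in terms of $c$, and $k$ as in the previous proof. If $\omega(\mathcal G)\ge k$, then for some kind the class $\mathcal G$ contains all graphs produced by the reduction for this $\kappa$. An $O(n^c)$ algorithm on $\mathcal G$ would contradict ETH.
\end{proof}

\appendix
\section{Constructing the formulas}\label{app}

We mark $S$ by a color and write $T$ for the free variable. Put $\mathrm{ch}(x):=\neg(S(x)\leftrightarrow T(x))$. Further colors record the role of each vertex, its position in a segment or in a path of a copier, and where switches, blocks, and paths begin and end. The number of colors is an absolute constant.

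Every rule in Sections~\ref{sec:maxleaf} and~\ref{sec:hard} is a conjunction of conditions of two forms. A \emph{local} condition is
\[
\forall x_1\cdots\forall x_j\,\bigl(\gamma(x_1,\dots,x_j)\rightarrow\psi(\mathrm{ch}(x_1),\dots,\mathrm{ch}(x_j))\bigr),
\]
where $j\le18$, the formula $\gamma$ says that $x_1,\dots,x_j$ is a path with prescribed colors, and $\psi$ is Boolean. Conditions M1--M3 are local, since they concern at most two consecutive segments. So are the rules for copiers, dumps, and vertices that always or never change. In a path store or a tail, the color of a vertex $x$ and the value of $\mathrm{ch}(x)$ reveal the state of its block or tail. It therefore suffices to compare adjacent vertices of a path, or two leaves of a star.

A \emph{selection} condition is needed for tree stores and bundles. Let $\mathrm{Mid}$ mark the roots of the tails in bundles. Let $\mathrm{Sel}(x)$ say that an emitter adjacent to $x$ changes. For bundles we write
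\begin{align*}
\forall u,v\in\mathrm{Terminal}\ \Bigl(&u\ne v\wedge\exists x\in\mathrm{Mid}\,\bigl(E(u,x)\wedge E(v,x)\bigr)\\
&\rightarrow\ \exists!\,x\in\mathrm{Mid}\,\bigl(E(u,x)\wedge E(v,x)\wedge\mathrm{Sel}(x)\bigr)\Bigr).
\end{align*}
This is correct because no two bundles share both terminals. The condition for tree stores is the same with one terminal, as no two stores share a terminal. Using separate colors for the different gadgets and taking the conjunction, we obtain one \FO-formula for all our reductions.

\end{document}
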